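\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\CK}{\mathbf{CK}}
\newcommand{\IK}{\mathbf{IK}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Dia}{\Diamond}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lr}{\mathtt{r}}

\begin{document}

\title{Universal Proof Theory: Feasible Admissibility beyond $T$-freeness and $T$-fullness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai and Jalali proved that a strong constructive sequent calculus has the feasible Visser-Harrop property if it is $T$-free or $T$-full. We replace this condition by validity in a frame of polynomial growth that the calculus supports. Their two cases are the Kripke frames with one node. The new theorem covers seriality together with any path axioms, and hence the whole intuitionistic modal cube. Its hypothesis is also necessary for the extensions of $\mathsf{IKD4}$ by $\bot$-free constructive axioms. For each dual pair of Scott-Lemmon axioms over $\mathsf{IK}$, we show that extracting a disjunct is either feasible or PSPACE-hard, and we determine which. Finally, we prove that the hypothesis cannot be dropped even if the Visser-Harrop property itself is assumed: constructive calculi with this property can exceed any prescribed computable bound on the size of the extracted proof. Whether a constructive calculus has the feasible property is undecidable.
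\end{abstract}

\tableofcontents

\section{Introduction}
Universal proof theory asks what can be learned about a calculus from the shape of its rules. For intuitionistic modal logics, Akbar Tabatabai and Jalali \cite{AJ} isolated a broad class of \emph{constructive} rules and related it to the \emph{feasible Visser-Harrop property}. This property strengthens both the disjunction property and the admissibility of Visser's rules, and it requires the proof of the conclusion to be found in polynomial time. Their theorem has one semantic hypothesis. The calculus must be valid in a single irreflexive node ($T$-free), or be valid in a single reflexive node and prove the two $T$ axioms ($T$-full). This leaves out $\mathsf{IKD}$, $\mathsf{IKD4}$ and the other serial non-reflexive logics. It also leaves out the case $k=m=0$ of the Scott-Lemmon axioms $\Dia^k\Box^l p\to\Box^m\Dia^n p$.

Feasible disjunction properties go back to Buss and Mints \cite{BM} and Buss and Pudl\'ak \cite{BP}. Ferrari, Fiorentini and Fiorino \cite{FFF} treated several modal systems. Mints and Kojevnikov \cite{MK} proved the feasibility of Visser's rules in $\mathsf{IPC}$, and Je\v{r}\'abek \cite{J06} obtained the analogue for extensible transitive classical modal logics. The method of \cite{AJ} derives from Hrube\v{s} \cite{H} and has recently been adapted to linear logics \cite{A26}. For logics of bounded branching, the disjunction property is tied to problems that are probably not feasible \cite{J20}. For arbitrary intermediate calculi, it is undecidable whether the property holds at all \cite{CZ}. The serial logics considered below have cut-free calculi \cite{Si,Ly}, but cut elimination gives no polynomial bound.

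\subsubsection*{Our contribution}
We say that a calculus \emph{supports} a frame if it feasibly simulates some elementary labelled reasoning on that frame. Our main theorem (Theorem \ref{main}) is the following.
\begin{quote}
\emph{A strong constructive calculus that is valid in a frame of polynomial growth, and supports that frame, has the feasible Visser-Harrop property.}
\end{quote}
For Kripke frames with one node, this is exactly the theorem of \cite{AJ} over the full modal language. Larger frames give the following results.
\begin{itemize}
\item The extensions of $\CK$ and $\IK$ by $D$ and any finite set of path axioms have the feasible property (Theorem \ref{path}). This completes the modal cube.
\item Over $\mathbf{IKD4}$ and for $\bot$-free constructive axioms, the hypothesis is necessary. There the Visser-Harrop property implies its feasible version, with no side condition (Theorem \ref{exact}).
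\item The extension of $\IK$ by a Scott-Lemmon axiom and its dual always has the Visser-Harrop property. The property is feasible unless $k=m=0$ and $l,n$ are distinct and positive. In that case extraction is PSPACE-hard (Theorems \ref{SL} and \ref{pspace}).
\end{itemize}
The same method handles some axioms that are not constructive, such as L\"ob's (Theorem \ref{modal}).

One would like to have no side condition at all. A small example shows that a constructive calculus can lack the disjunction property. So the strongest statement to hope for is that \emph{a strong constructive calculus with the Visser-Harrop property always has it feasibly}. We refute this without any complexity assumption, even with an arbitrary computable bound in place of polynomial time (Theorem \ref{speedup}). We also show that no decidable condition characterizes the constructive calculi with the feasible property (Theorem \ref{undec}).

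Our positive results use the slash of Kleene \cite{K} and Aczel \cite{Ac}. As in Je\v{r}\'abek's work \cite{J06}, provability is replaced by membership in a small set computed from the given proof. We keep one such set at each node of a frame, and connect the sets by the labelled rules for $\Box$-elimination and $\Dia$-introduction \cite{Si}. Nguyen's least models for classical serial modal logic programs \cite{N} are a related construction.

Section \ref{prelim} fixes the notation and Section \ref{frames} introduces supported frames. Section \ref{feasible} contains the main theorem and its applications. Section \ref{lower} contains the lower bounds.

\section{Preliminaries}\label{prelim}
Formulas are built from atoms, $\top$ and $\bot$ by $\wedge,\vee,\to,\Box,\Dia$. We write $\neg A$ for $A\to\bot$.

\subsection{Intuitionistic Modal Logics}
The logic $\mathsf{CK}$ extends $\mathsf{IPC}$ by necessitation and the axioms
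\[
K_a:\ \Box(p\to q)\to(\Box p\to\Box q),\qquad K_b:\ \Box(p\to q)\to(\Dia p\to\Dia q).
\]
The logic $\mathsf{IK}$ has three more axioms:
\[
\neg\Dia\bot,\qquad \Dia(p\vee q)\to\Dia p\vee\Dia q,\qquad (\Dia p\to\Box q)\to\Box(p\to q).
\]
We call the last two $(\Dia\vee)$ and $(\Box{\to})$. The axiom $D$ is $\Box p\to\Dia p$; over $\mathsf{CK}$ it is equivalent to $\Dia\top$. The \emph{Scott-Lemmon pair} $SL_{klmn}$ consists of
\[
\Dia^k\Box^l p\to\Box^m\Dia^n p\qquad\text{and}\qquad \Dia^m\Box^n p\to\Box^k\Dia^l p .
\]
The \emph{path axioms}, or Horn-Scott-Lemmon axioms \cite{Ly}, are the pairs $P_{km}=SL_{k1m0}$. They consist of $\Dia^k\Box p\to\Box^m p$ and $\Dia^m p\to\Box^k\Dia p$. The usual pairs $T$, $B$, $4$, $5$ are $P_{00}$, $P_{10}$, $P_{02}$, $P_{11}$.

\begin{dfn}[\cite{AJ}]
Let $p$ range over atoms and $A$ over all formulas. The \emph{basic} formulas $B$, \emph{almost positive} formulas $P$, \emph{constructive} formulas $C$ and \emph{Harrop} formulas $H$ are given by
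\begin{align*}
B&::=p\mid\top\mid\bot\mid B\wedge B\mid B\vee B\mid\Dia B,\\
P&::=B\mid P\wedge P\mid P\vee P\mid\Box P\mid\Dia P\mid B\to P,\\
C&::=B\mid C\wedge C\mid\Box C\mid P\to C,\\
H&::=p\mid\top\mid\bot\mid H\wedge H\mid\Box H\mid A\to H.
\end{align*}
\end{dfn}
All the axioms named above are constructive.

\subsection{Sequent Calculi}
The calculus $\CK$ is $\mathbf{LJ}$, including cut, with the rules
\[
\frac{\Gamma\Rightarrow A}{\Box\Gamma\Rightarrow\Box A}\qquad\qquad\frac{\Gamma,A\Rightarrow B}{\Box\Gamma,\Dia A\Rightarrow\Dia B}.
\]
For a finite set $\C$ of formulas, $\CK+\C$ has their substitution instances as additional axioms. The calculi $\IK$ and $\mathbf{IKD4}=\IK+D+P_{02}$ are of this form. We need only one fact about the general \emph{strong constructive} calculi of \cite{AJ}, and the reader may take it as their definition.

\begin{thm}[{\cite[Section 3.3]{AJ}}]\label{normal}
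Up to mutual polynomial time simulation, the strong constructive calculi are the calculi $\CK+\C$ with $\C$ a finite set of constructive formulas.
\end{thm}

From now on every calculus has the form $\CK+\C$. Proofs are sequences of lines, and a proof is \emph{short} if it can be constructed in polynomial time from the data at hand. Instances of a fixed theorem have short proofs, by substitution. The standard translations between $\CK+\C$ and its Hilbert system take polynomial time. This system has the usual axiom schemes of $\mathsf{IPC}$, the schemes $K_a$, $K_b$ and $\C$, modus ponens and necessitation.

A \emph{theory} is a set of formulas that contains the theorems of the calculus and is closed under modus ponens. The theory generated by $\Delta$ consists of the formulas $A$ with $\Delta\Rightarrow A$ provable.

\begin{dfn}
A \emph{Visser-Harrop sequent} is a sequent $\Delta\Rightarrow C_0\vee C_1$, where $\Delta$ consists of Harrop formulas and arbitrary implications $A_i\to B_i$, $i\in I$. Its \emph{targets} are $C_0$, $C_1$ and the $A_i$. A calculus has the \emph{Visser-Harrop property} if, whenever it proves such a sequent, it proves $\Delta\Rightarrow E$ for some target $E$. The property is \emph{feasible} if the second proof is computable from the first in polynomial time.
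\end{dfn}

\section{Supported Frames}\label{frames}
Our frames are evaluated classically. In $\mathsf{CK}$ the diamond need not distribute over disjunction, so we interpret it by neighbourhoods.

\begin{dfn}
A \emph{frame} is a tuple $K=(W,R,N,o)$, where $R\subseteq W^2$, $o\in W$, and each $N(w)$ is a family of subsets of $R(w)=\{v: wRv\}$. Given a valuation, the propositional connectives are read classically, and
\begin{align*}
w\vDash\Box A&\iff v\vDash A\text{ for all }v\in R(w),\\
w\vDash\Dia A&\iff\text{there is }U\in N(w)\text{ with }v\vDash A\text{ for all }v\in U.
\end{align*}
It is a \emph{Kripke frame} if $N(w)=\{\{v\}:wRv\}$ for all $w$. A formula is \emph{valid} in $K$ if it holds at all nodes under all valuations. A calculus is valid in $K$ if its theorems are.

Let $W_r$ be the set of nodes reachable from $o$ in at most $r$ steps, and put $W_\infty=W$. The frame has \emph{polynomial growth} if $W_r$, together with $R(w)$ and $N(w)$ for $w\in W_r$, can be listed in time polynomial in $r$.
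\end{dfn}

If $\C$ is valid in $K$, then so is $\CK+\C$. Every Kripke frame validates $\IK$. It validates $SL_{klmn}$ if $xR^ky$ and $xR^mz$ imply that $yR^lu$ and $zR^nu$ for some $u$. For $P_{km}$ this condition says that $xR^ky$ and $xR^mz$ imply $yRz$.

\begin{dfn}
Let $\Delta$ be a finite set of formulas and $\tau$ a Hilbert proof in $G$. A \emph{$K$-derivation} from $\Delta$ and $\tau$ is a sequence of labelled formulas $w:A$. Its initial lines are $o:A$ for $A\in\Delta$, and $w:A$ for any node $w$ and any line $A$ of $\tau$. Its rules are:
\begin{description}
\item[(Loc)] modus ponens, introduction of $\top,\wedge,\vee$, and elimination of $\wedge$, each with a single label throughout;
\item[($\Box$)] from $w:\Box A$ infer $v:A$, if $wRv$;
\item[($\Dia$)] from $v:A$ for all $v\in U$ infer $w:\Dia A$, if $U\in N(w)$.
\end{description}
The calculus $G$ \emph{supports} $K$ if the following can be done in polynomial time. Given $\Delta$, $\tau$, a unary number $r$, and a $K$-derivation with labels in $W_r$ whose last line is $o:A$ or $w:\bot$, construct a $G$-proof of $\Delta\Rightarrow A$ or $\Delta\Rightarrow\bot$, respectively.
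\end{dfn}

\begin{exam}\label{points}
Every calculus supports the irreflexive one-node Kripke frame, since only (Loc) applies there. In the reflexive one-node frame, $(\Box)$ and $(\Dia)$ are the axioms $\Box p\to p$ and $p\to\Dia p$, so a calculus supports it exactly when it proves $T$. Thus ``$T$-free or $T$-full'' means ``valid in a supported Kripke frame with one node''.
\end{exam}

For the other frames we use, support follows from finitely many axioms. Call $G$ \emph{serial} if it proves $D$ and $\neg\Box\bot$. Every extension of $\IK+D$ is serial. The \emph{chain} is the Kripke frame on $\mathbb N$ with root $0$ and edges $i\to i+1$.

\begin{lem}\label{lasso}
Let $G$ be serial.
\begin{itemize}
\item[$(i)$] $G$ supports the chain.
\item[$(ii)$] If $G$ proves $P_{km}$ for some $m\ne k+1$, then $G$ supports a finite Kripke frame in which every node has a successor.
\end{itemize}
\end{lem}
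\begin{proof}
We turn each line $i:A$ into a short proof of $\Delta\Rightarrow\Box^jA$ for a suitable $j$. Necessitation and $K_a$ handle the initial lines and (Loc). The formula $\Box^j\bot\to\bot$ follows from $\neg\Box\bot$.

For $(i)$, take $j=i$. The rule $(\Box)$ leaves the translation unchanged. The rule $(\Dia)$ becomes $\Box^{i+1}A\to\Box^i\Dia A$, which follows from $D$.

For $(ii)$, note that $D$ and $P_{km}$ give
\begin{equation}\label{edge}
\Box^{k+1}A\to\Box^mA\qquad\text{and}\qquad\Box^mA\to\Box^k\Dia A .
\end{equation}
If $m\le k$, take the nodes $0,\dots,k$ of the chain and add the edge $k\to m$. Again put $j=i$. The formulas \eqref{edge} simulate the two rules along the new edge.

If $m>k+1$, put $s=m-k-1$. Take the nodes $0,\dots,m-1$ of the chain and add the edge $m-1\to k+1$. Let $j=i$ for $i\le k$. For $i>k$, allow $j=i+ts$ with any $t\ge0$. By \eqref{edge}, we may increase $t$ at will. This aligns the premises of (Loc), and it lets us treat the new edge as an edge of the chain. The only remaining case is $(\Dia)$ along $k\to k+1$. By $D$ and $P_{km}$, we have
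\[
\Box^k\Dia\Box^sB\to\Dia^mB\qquad\text{and}\qquad\Dia^mB\to\Box^k\Dia B.
\]
Now $\Box^{k+1+ts}A$ implies $\Box^k\Dia\Box^{ts}A$, and $t$ uses of these implications yield $\Box^k\Dia A$. Each line raises the largest $t$ by at most one, so all the proofs are short.
\end{proof}

\begin{lem}\label{addedge}
Suppose that $G$ proves $P_{km}$ and supports a finite Kripke frame in which $xR^ky$ and $xR^mz$. Then $G$ supports the frame with the edge $y\to z$ added.
\end{lem}
\begin{proof}
Replace the inferences along the new edge by the following sequences:
\begin{gather*}
y:\Box A,\quad x:\Dia^k\Box A,\quad x:\Box^mA,\quad z:A;\\
z:A,\quad x:\Dia^mA,\quad x:\Box^k\Dia A,\quad y:\Dia A.
\end{gather*}
The outer steps use old edges. The middle steps use instances of $P_{km}$, whose proofs we append to $\tau$.
\end{proof}

Fix $h\ge0$ and a formula $P$. For $0\le j\le h$, write $[j]_PA=\Box^j(\Dia^{h-j}P\to A)$. Each $[j]_P$ satisfies necessitation and $K_a$, and $[j]_PA$ implies $[j]_{P\wedge P'}A$. For $j<h$, the axioms $(\Box{\to})$ and $K_b$ give short $\IK$-proofs of
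\begin{equation}\label{guard}
[j]_P\Box A\to[j+1]_PA\qquad\text{and}\qquad[j+1]_PA\to[j]_P\Dia A .
\end{equation}

\begin{lem}\label{cycle}
If $G$ extends $\IK$ and proves $\Box^hp\to p$ and $p\to\Dia^hp$, where $h\ge1$, then $G$ supports the directed cycle $0\to1\to\dots\to h-1\to0$.
\end{lem}
\begin{proof}
Process the derivation line by line. Let $P$ be the conjunction of the formulas processed so far at the node $0$. We maintain proofs of $\Delta\Rightarrow P$, and of $\Delta\Rightarrow[j]_PA$ for each processed line $j:A$.

Since $\Delta$ proves $P$ and $\Dia^hP$, both $[0]_PA$ and $[h]_PA$ imply $A$ under $\Delta$. Conversely, both are provable from $\Delta$ for a processed line $0:A$, because $A$ is a conjunct of $P$. So the node $0$ can be represented by either modality, and \eqref{guard} simulates $(\Box)$ and $(\Dia)$ along every edge. When $P$ gains a conjunct, we update each earlier line by a short proof. Finally, $[j]_P\bot$ and $\Dia^hP$ imply $\Dia^j\bot$, and hence $\bot$.
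\end{proof}

\section{Feasible Visser-Harrop Property}\label{feasible}
We first define a slash over a frame and prove two lemmas about it. We then combine them with the notion of support.

\subsection{The Slash}
Let $G=\CK+\C$, where $\C$ need not be constructive. Fix a frame $K$ and a provable Visser-Harrop sequent $\Delta\Rightarrow C_0\vee C_1$, with $\Delta=\{\delta_1,\dots,\delta_n\}$. Let $\tau$ be a Hilbert proof of
\[
\delta_1\to(\delta_2\to\dots\to(\delta_n\to C_0\vee C_1)\dots).
\]
Suppose that $\tau$ has $m$ lines, all of modal depth at most $d$. Let $\Phi$ be a set of formulas that contains these lines and is closed under subformulas. Let $m+d\le r\le\infty$.

\begin{dfn}
A \emph{labelling} is a family of sets $X_w\subseteq\Phi\setminus\{\bot\}$, $w\in W_r$, such that $\Delta\subseteq X_o$, each $X_w$ contains the lines of $\tau$, and the family is closed under the instances of (Loc) and $(\Box)$ with labels in $W_r$ and formulas in $\Phi$. Put $X_w=\varnothing$ for $w\notin W_r$.

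We say that $A$ is \emph{slashed} at $w$, written $w\mid A$, if $A\in X_w$ and the relevant condition below holds:
\begin{center}
\begin{tabular}{ll}
$A$ an atom or a constant: & no further condition;\\
$A=B\wedge C$: & $w\mid B$ and $w\mid C$;\\
$A=B\vee C$: & $w\mid B$ or $w\mid C$;\\
$A=B\to C$: & if $w\mid B$, then $w\mid C$;\\
$A=\Box B$: & $v\mid B$ for all $v\in R(w)$;\\
$A=\Dia B$: & for some $U\in N(w)$, $v\mid B$ for all $v\in U$.
\end{tabular}
\end{center}
\end{dfn}
In particular, $\bot$ is never slashed.

\begin{lem}\label{slash}
Suppose that every instance of an axiom of $\C$ in $\tau$ is slashed at every node of $W_m$. Then $X_o$ contains a target.
\end{lem}
\begin{proof}
We show by induction on $j$ that the $j$-th line of $\tau$ is slashed throughout $W_{m-j}$.

Consider an axiom $A_1\to(\dots\to(A_k\to E))$. As $X_w$ is closed under modus ponens, it suffices to assume that $A_1,\dots,A_k$ are slashed, so that $E\in X_w$, and to check the condition for $E$. For the usual axioms of $\mathsf{IPC}$ and for $K_a$, this is immediate from the definition. For $K_b$, the set $U$ that witnesses $w\mid\Dia A$ lies in $R(w)$. So if $w\mid\Box(A\to B)$, the same $U$ witnesses $w\mid\Dia B$. The axioms of $\C$ are covered by the assumption.

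Modus ponens preserves the slash. If the $j$-th line $\Box A$ comes from an earlier line $A$, then $A$ is slashed throughout $W_{m-j+1}$. Hence $\Box A$ is slashed throughout $W_{m-j}$. This completes the induction.

Next, let $H\in X_w$ be a Harrop formula of modal depth at most $r-i$, where $w\in W_i$. We claim that $w\mid H$, by induction on $H$. Atoms and constants are clear. Conjunctions use $\wedge$-elimination and boxes use $(\Box)$. If $H=A\to H'$ and $w\mid A$, then $H'\in X_w$ by modus ponens, so $w\mid H'$.

If some $A_i$ lies in $X_o$, we are done. Otherwise each $A_i\to B_i$ is vacuously slashed at $o$. Then all of $\Delta$ is slashed at $o$, and so is the last line of $\tau$. Hence $o\mid C_0\vee C_1$, and $X_o$ contains $C_0$ or $C_1$.
\end{proof}

\begin{lem}\label{constr}
Let $\varphi$ be a constructive formula valid in $K$, and let its instance $\varphi^\sigma$ be a line of $\tau$. Suppose that, for each basic subformula $\Dia B$ of $\varphi$, the labelling is closed under the instances of $(\Dia)$ with labels in $W_r$ and conclusion $\Dia B^\sigma$. Then $\varphi^\sigma$ is slashed throughout $W_m$.
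\end{lem}
\begin{proof}
Define a valuation by $w\vDash p$ iff $w\mid p^\sigma$. We prove three claims for subformulas of $\varphi$ of modal depth at most $r-i$ and nodes $w\in W_i$.
\begin{itemize}
\item[$(a)$] For basic $B$: $w\vDash B$ iff $w\mid B^\sigma$.
\item[$(b)$] For almost positive $P$: if $w\mid P^\sigma$, then $w\vDash P$.
\item[$(c)$] For constructive $C$: if $w\vDash C$ and $C^\sigma\in X_w$, then $w\mid C^\sigma$.
\end{itemize}
For $(a)$, the truth conditions and the slash conditions coincide, except that the slash also requires membership in $X_w$. The introduction rules and the assumed instances of $(\Dia)$ supply this membership.

For $(b)$, the cases $\wedge,\vee,\Box,\Dia$ follow directly from the induction hypothesis. Suppose $w\mid(B\to P)^\sigma$ and $w\vDash B$. Then $w\mid B^\sigma$ by $(a)$. So $w\mid P^\sigma$, and therefore $w\vDash P$.

For $(c)$, basic formulas are covered by $(a)$. For conjunctions and boxes, $\wedge$-elimination and $(\Box)$ put the immediate subformulas into the required sets, and the induction hypothesis applies. Suppose that $w\vDash P\to C$, that $(P\to C)^\sigma\in X_w$, and that $w\mid P^\sigma$. By $(b)$, $w\vDash P$, so $w\vDash C$. By modus ponens, $C^\sigma\in X_w$. Hence $w\mid C^\sigma$.

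The lemma is $(c)$ for $\varphi$ itself.
\end{proof}

\subsection{The Main Theorem}
\begin{thm}\label{main}
Let $G$ be a strong constructive calculus. If $G$ is valid in a frame $K$ of polynomial growth and supports $K$, then $G$ has the feasible Visser-Harrop property.
\end{thm}
\begin{proof}
By Theorem \ref{normal}, we may assume $G=\CK+\C$ with $\C$ constructive. Translate the given proof into a Hilbert proof $\tau$ as above. Let $\Phi$ be the set of subformulas of its lines, and let $r=m+d$.

Starting from the initial lines, apply (Loc), $(\Box)$ and $(\Dia)$ with labels in $W_r$ and formulas in $\Phi$ until no new line appears. There are at most $|W_r|\cdot|\Phi|$ lines, so this produces a $K$-derivation in polynomial time.

If a line $w:\bot$ appears, support gives a proof of $\Delta\Rightarrow\bot$, and hence of $\Delta\Rightarrow C_0$. Otherwise the derived lines form a labelling that is also closed under $(\Dia)$. By Lemmas \ref{constr} and \ref{slash}, the derivation contains $o:E$ for a target $E$. Support turns it into a proof of $\Delta\Rightarrow E$.
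\end{proof}

Lemma \ref{slash} also applies to axioms whose antecedents are unrestricted.

\begin{thm}\label{modal}
The calculus $\CK+\C$ has the feasible Visser-Harrop property in each of the following cases, where $A$ and $B$ stand for arbitrary formulas.
\begin{itemize}
\item[$(i)$] Every member of $\C$ has the form $A\to\Box B$, $A\to\Dia B$ or $A\to\bot$.
\item[$(ii)$] Every member of $\C$ has the form $A\to\Box B$, or is constructive and valid in the irreflexive node.
\end{itemize}
\end{thm}
\begin{proof}
Use one node $o$ with $R=\varnothing$. Put $N(o)=\{\varnothing\}$ in $(i)$ and $N(o)=\varnothing$ in $(ii)$. Compute $X_o$ as before, using only (Loc). Each $E\in X_o$ has a short proof of $\Delta\Rightarrow E$, so we may assume $\bot\notin X_o$.

Every boxed formula in $X_o$ is slashed, and in $(i)$ so is every diamond formula in $X_o$. By closure under modus ponens, the axioms of the displayed forms are slashed. In $(ii)$, Lemma \ref{constr} covers the other axioms, as $(\Dia)$ has no instances. Now apply Lemma \ref{slash}.
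\end{proof}

For example, $(ii)$ covers $\IK$ with L\"ob's axiom $\Box(\Box p\to p)\to\Box p$. Part $(i)$ covers $\CK$ with McKinsey's axiom $\Box\Dia p\to\Dia\Box p$. Neither axiom is constructive.

\subsection{Seriality and the Scott-Lemmon Axioms}
\begin{thm}[Positive application]\label{path}
For every finite set $\mathcal P$ of path axioms, $\CK+D+\mathcal P$ and $\IK+D+\mathcal P$ have the feasible Visser-Harrop property. So does every serial strong constructive calculus that is valid in the chain.
\end{thm}
\begin{proof}
The last statement follows from Lemma \ref{lasso}$(i)$ and Theorem \ref{main}.

Let $G$ be any serial calculus proving $\mathcal P$. We claim that $G$ supports a Kripke frame of polynomial growth that validates $D$ and $\mathcal P$. If $m=k+1$ for all $P_{km}$ in $\mathcal P$, take the chain. Otherwise start with the finite frame of Lemma \ref{lasso}$(ii)$. Apply Lemma \ref{addedge} until the frame conditions of $\mathcal P$ hold. This takes a number of steps that depends only on $\mathcal P$, and the claim follows.

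Theorem \ref{main} now settles $\IK+D+\mathcal P$. It also settles $\CK+D+\mathcal P$ if $\mathcal P$ contains some $P_{k0}$. Indeed, $\Box\bot$ then implies $\Box^{k+1}\bot$, $\Dia^k\Box\bot$ and $\bot$ in turn, so the calculus is serial. If $\mathcal P$ contains no $P_{k0}$, Theorem \ref{modal}$(i)$ applies to $\CK+D+\mathcal P$.
\end{proof}

Together with \cite{AJ}, this covers $\CK$ and $\IK$ extended by any subset of $\{D,T,B,4,5\}$.

\begin{cor}[Negative application]
Let $L\ne\mathsf{IPC}$ be an intermediate logic and $\mathcal P$ a finite set of path axioms. The least logic $M$ containing $L$, $\mathsf{IK}$, $D$ and $\mathcal P$ has no constructive calculus.
\end{cor}
\begin{proof}
Adding the rules of $\CK$ to a constructive calculus for $M$ gives a strong constructive calculus for $M$ \cite[Section 2.2]{AJ}. It supports the frame in the preceding proof, which validates $M$. So $M$ has the Visser-Harrop property. Erasing modalities maps $M$ into $L$, so $M$ is conservative over $L$. Hence $L$ has the disjunction property and admits all Visser's rules. By Iemhoff's theorem \cite{I}, $\mathsf{IPC}$ is the only such intermediate logic.
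\end{proof}

\begin{thm}\label{SL}
Every extension of $\IK$ by finitely many Scott-Lemmon pairs has the Visser-Harrop property. For $\IK+SL_{klmn}$, the property is feasible if $k+m>0$, or $l=n$, or $ln=0$.
\end{thm}
\begin{proof}
We begin with feasibility. The case $k+m>0$ is $T$-free and is due to \cite{AJ}. Let $k=m=0$. If $l=n=0$, the calculus is $\IK$. If $l=n>0$, it is serial and valid in the chain. If exactly one of $l,n$ is zero, it is valid in the cycle of length $l+n$, which it supports by Lemma \ref{cycle}. In each case Theorem \ref{main} applies.

For the first statement, consider the Kripke frame of all consistent theories. Put $XRY$ iff $\Box A\in X$ implies $A\in Y$, and $A\in Y$ implies $\Dia A\in X$, for all $A$. We claim that
\begin{equation}\label{walk}
XR^hY\iff\{A:\Box^hA\in X\}\subseteq Y\ \text{ and }\ \{\Dia^hA:A\in Y\}\subseteq X .
\end{equation}
The forward direction is clear. For the converse, let
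\[
Z_j=\{A:[j]_PA\in X\text{ for some }P\in Y\}\qquad(0\le j\le h).
\]
These are theories, and the two inclusions give $Z_0=X$ and $Z_h=Y$. By \eqref{guard}, consecutive ones satisfy the conditions defining $R$. They are consistent, since $\bot\in Z_j$ would give $\Dia^j\bot\in X$. This proves \eqref{walk}.

Let $SL_{klmn}$ be one of the pairs, and suppose $XR^kY$ and $XR^mZ$. Let $U$ be the theory generated by the formulas $A\wedge B$ with $\Box^lA\in Y$ and $\Box^nB\in Z$. For such $A$ and $B$, we obtain successively
\[
\Dia^m\Box^nB\in X,\quad\Box^k\Dia^lB\in X,\quad\Dia^lB\in Y,\quad\Dia^l(A\wedge B)\in Y.
\]
Symmetrically, $\Dia^n(A\wedge B)\in Z$. So $U$ is consistent, and \eqref{walk} gives $YR^lU$ and $ZR^nU$. Thus the frame validates the calculus.

Given a provable Visser-Harrop sequent with $\Delta$ consistent, take the theory generated by $\Delta$ as the root. Label each node by itself. Lemmas \ref{constr} and \ref{slash}, with $r=\infty$ and $\Phi$ the set of all formulas, show that the root contains a target.
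\end{proof}

\subsection{Serial Transitive Calculi}
Let $K_1$ be the Kripke frame with root $0$ and edges $0\to1$ and $1\to1$. This is the frame of Lemma \ref{lasso}$(ii)$ for $P_{02}$, so every extension of $\mathbf{IKD4}$ supports it. We show that $K_1$ and the reflexive node are the only frames needed for $\bot$-free axioms. The proof uses a formula in place of falsity, as in Friedman's translation \cite{F}.

\begin{thm}\label{exact}
Let $G=\mathbf{IKD4}+\C$, where $\C$ is a finite set of constructive formulas that do not contain $\bot$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $G$ has the Visser-Harrop property;
\item[$(ii)$] $G$ has the feasible Visser-Harrop property;
\item[$(iii)$] $G$ is valid in $K_1$ or proves $T$.
\end{itemize}
\end{thm}
\begin{proof}
All three hold if $G$ is inconsistent, so assume that it is consistent. As $G$ proves $\Dia\top$, $\neg\Dia\bot$ and $\neg\Box\bot$, each atom-free formula is provably equivalent to its truth value in the reflexive node. An axiom refuted in that node would have a refutable atom-free instance. Hence $G$ is valid there. So Theorem \ref{main} gives $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is trivial.

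Assume $(i)$, and suppose that $\varphi\in\C$ is refuted in $K_1$ under some valuation. Take atoms $q,z_1,z_2$, and put $z=z_1\vee z_2$ and $J=z\wedge\Box z$. Let $Z$ consist of $z_i\to J$ and $\Dia z_i\to J$ for $i=1,2$. We treat two cases in parallel:
\begin{align*}
\Delta&=Z\cup\{\Box q,\ q\to J\},&\alpha_0&=q\to z,&\alpha_1&=q;\\
\Delta&=Z\cup\{q,\ \Dia q\to J\},&\alpha_0&=q,&\alpha_1&=q\to z.
\end{align*}
For $w\in\{0,1\}$, put
\[
E_w=\alpha_w\wedge(\alpha_{1-w}\to z)\wedge(z\to\Box z)\wedge(\Dia z\to z).
\]
In both cases $\Delta$ proves $\Dia z\to J$, by $(\Dia\vee)$, and it proves $E_0$.

It also proves $\Box E_1$. The first two conjuncts come from $\Box q$ in the first case. In the second case they come from $\Box(q\to z)$, which follows from $\Dia q\to\Box z$ by $(\Box{\to})$. For the last two conjuncts, transitivity gives $\Dia z\to\Box\Box z$ and $\Dia\Dia z\to\Box z$, and we apply $(\Box{\to})$.

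Let $\theta$ substitute $z\vee\bigvee\{\alpha_w:w\vDash p\}$ for each atom $p$. We claim that, for every $\bot$-free $A$, the formula $E_w\wedge\Box E_1$ implies $A^\theta$ if $w\vDash A$, and implies $A^\theta\leftrightarrow z$ otherwise. For atoms, use the first two conjuncts of $E_w$. For the propositional connectives, note that $\top$ and $z$ obey the classical truth tables.

For $\Box A$ and $\Dia A$, the truth value at $w$ is that of $A$ at $1$. Since $\Box E_1$ implies $\Box(E_1\wedge\Box E_1)$, the induction hypothesis gives $\Box A^\theta$ or $\Box(A^\theta\leftrightarrow z)$, according to this value. Now $\Dia\top$ is provable, and $z,\Box z,\Dia z$ are equivalent under $E_w$ by $D$. The claim follows.

Since $\varphi^\theta$ is a theorem and $\varphi$ fails at $0$ or at $1$, the set $\Delta$ proves $z$ or $\Box z$. In either event it proves $z_1\vee z_2$. By $(i)$, it proves some $z_i$, some $\Dia z_i$, or the remaining antecedent, which is $q$ in the first case and $\Dia q$ in the second.

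The first two outcomes are impossible. Substituting $\bot$ for $z_i$, and $\top$ for $z_{3-i}$ and $q$, makes $\Delta$ provable, so $G$ would be inconsistent. In the third outcome, substitute $\top$ for $z_1$ and $z_2$. The two cases give $\Box q\to q$ and $q\to\Dia q$, so $G$ proves $T$.
\end{proof}

\section{Lower Bounds}\label{lower}
We first observe that some hypothesis is needed even for the disjunction property.

\begin{exam}
The constructive axioms $\Box(\Dia p\to p)$ and $\Box p\to p\vee\Dia\top$ prove $(\Dia p\to p)\vee\Dia\top$ over $\CK$. Both are valid in $K_1$, which refutes $\Dia p\to p$. Both are valid in the one-node frame with $oRo$ and $N(o)=\varnothing$, which refutes $\Dia\top$.
\end{exam}

In the next two subsections the Visser-Harrop property holds, but extraction is hard.

\subsection{The Remaining Scott-Lemmon Axioms}
We evaluate a quantified Boolean formula on a binary tree, as in Ladner's hardness proof \cite{La}. The point is that the calculus has a short proof that the evaluation returns some value.

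\begin{thm}\label{pspace}
Let $l,n$ be distinct and positive, and let $G=\IK+SL_{0l0n}$. From a closed quantified Boolean formula one can construct in polynomial time a set $\Delta$ of Harrop formulas and a $G$-proof of $\Delta\Rightarrow v^0\vee v^1$, such that $\Delta\Rightarrow v^c$ is provable only if $c$ is the truth value of the formula. Hence $G$ lacks the feasible Visser-Harrop property unless $\mathrm{P}=\mathrm{PSPACE}$.
\end{thm}
\begin{proof}
By symmetry, assume $l<n$.

\emph{The frame.} Start with a node $o$. At each node $x$, attach a \emph{gadget}: two directed paths, of lengths $l$ and $n$, from $x$ to a new node $e_0(x)$, with distinct new inner nodes. Repeat this at all new nodes. The resulting Kripke frame validates $G$. Let $e_1(x)$ be the successor of $x$ on its long path. Put
\[
Y_{00}=\{o\},\qquad Y_{01}=\varnothing,\qquad Y_{i+1,b}=\{e_b(x):x\in Y_{i0}\cup Y_{i1}\}.
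\]
Each node of $Y_{i0}\cup Y_{i1}$ has an address in $\{0,1\}^i$. We need two facts.
\begin{itemize}
\item[$(a)$] If walks of lengths $l$ and $n$ lead from $x$ to the same node, then the second is the long path of the gadget of $x$.
\item[$(b)$] No node is reachable from two different members of the same $Y_{ij}$.
\end{itemize}
The gadgets are acyclic and are glued at cut vertices in a tree-like way. So two walks with the same ends enter and leave the same gadgets at the same nodes. They can differ inside a gadget only if one takes its entire long path and the other its short path. This proves $(a)$. For $(b)$, a walk from $e_b(x)$ stays among the nodes created, directly or recursively, from the gadget of $x$. These sets are disjoint for distinct $x\in Y_{i0}\cup Y_{i1}$.

\emph{The formulas.} Let the input be $Q_1x_1\dots Q_tx_t\,\psi$, with $\psi$ built by $\wedge,\vee,\neg$. Read $\forall$ as $\min$ and $\exists$ as $\max$. We use atoms $m_{ij}$, $s_{ij}$, $x_h^c$ and $v^c$, where $j,c\in\{0,1\}$. Let $\psi^1$ and $\psi^0$ be the negation normal forms of $\psi$ and $\neg\psi$, with $x_h^1$ for $x_h$ and $x_h^0$ for $\neg x_h$. Define
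\begin{align*}
[ij0]A&=\Box^n(s_{ij}\to A),&\langle ij0\rangle A&=\Dia^n(s_{ij}\wedge A),\\
[ij1]A&=\Box(\Dia^{n-1}s_{ij}\to A),&\langle ij1\rangle A&=\Dia(\Dia^{n-1}s_{ij}\wedge A).
\end{align*}
Let $H$ be the conjunction of the following Harrop formulas, for $i<t$, $1\le h\le i$ and $j,b,c,c'\in\{0,1\}$:
\begin{align}
&m_{ij}\to\Box^ls_{ij},\label{h1}\\
&m_{ij}\to[ijb](m_{i+1,b}\wedge x_{i+1}^b),\qquad m_{ij}\wedge x_h^c\to[ijb]x_h^c,\label{h2}\\
&m_{ij}\wedge\langle ij0\rangle v^c\wedge\langle ij1\rangle v^{c'}\to v^{Q_{i+1}(c,c')},\label{h3}\\
&m_{tj}\wedge\psi^c\to v^c.\label{h4}
\end{align}
Put $H_i=\bigwedge_{u\le n(t-i)}\Box^uH$ and $\Delta=\{m_{00},H_0\}$.

\emph{Soundness.} Make $m_{ij}$ true exactly on $Y_{ij}$. Make $s_{ij}$ true exactly at the ends of the walks of length $l$ from $Y_{ij}$. At a node with an address of length $i\le t$, make $x_h^c$ true if $h\le i$ and the $h$-th bit is $c$. Make $v^c$ true there if the input has value $c$ once its first $i$ variables are fixed by the address. These atoms are false elsewhere.

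Let $x\in Y_{ij}$. By $(a)$ and $(b)$, the only walk of length $n$ from $x$ to a node satisfying $s_{ij}$ is the long path of $x$. So both $[ijb]A$ and $\langle ijb\rangle A$ hold at $x$ exactly when $A$ holds at $e_b(x)$. It follows that $H$ holds everywhere and $\Delta$ holds at $o$. The atom $v^c$ holds at $o$ only if $c$ is the value of the input.

\emph{The short proof.} Put $V=v^0\vee v^1$ and $\Lambda_i=\bigwedge_{1\le h\le i}(x_h^0\vee x_h^1)$. We prove
\[
H_i\wedge m_{ij}\wedge\Lambda_i\to V
\]
for both $j$, by downward induction on $i$. For $i=t$, induction on $\psi$ gives a short proof of $\Lambda_t\to\psi^0\vee\psi^1$, and we use \eqref{h4}.

For $i<t$, assume the antecedent. By \eqref{h2} and the definition of $H_i$, we get $[ijb](H_{i+1}\wedge m_{i+1,b}\wedge\Lambda_{i+1})$. The induction hypothesis and necessitation give $[ijb]V$. By \eqref{h1} and the axiom $\Box^lp\to\Dia^np$, we get $\Dia^ns_{ij}$, and hence $\langle ijb\rangle V$ for both $b$. By $(\Dia\vee)$, we get $\langle ijb\rangle v^0\vee\langle ijb\rangle v^1$ for both $b$. Now \eqref{h3} gives $V$.

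Each level adds a polynomial amount to the proof and reuses the two lines of the preceding level. The case $i=j=0$ is the required sequent.
\end{proof}

\subsection{No Computable Bound}
We now encode string rewriting by modal axioms, as in grammar logics \cite{FP}. Several modalities are coded by one, an idea that goes back to Thomason \cite{T}. The main task is to add a shortcut to a disjunction while preserving the Visser-Harrop property.

Let $\Sigma=\{s_1,\dots,s_h\}$ be an alphabet containing $\#,0,1,\la,\lr,\lb,\rho$. A \emph{system} $\Sys$ is a finite set of rewriting rules $u\rw u'$ over $\Sigma$, with both sides nonempty, in which the rules mentioning $\lb$ are exactly
\[
0\lb\rw\lb,\qquad1\lb\rw\lb,\qquad\#\lb\rw\rho .
\]
Write $\rw^*$ for rewriting in any number of steps, in any context. The system is \emph{total} if, for each $y\in\{0,1\}^*$, we have $\#y\la\rw^*\rho$ or $\#y\lr\rw^*\rho$.

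Put $\ell=h+4$. The \emph{guards} $g_1,\dots,g_\ell$ of the letter $s_i$ are $g_j=\Dia\bot$ for $j\in\{1,2,i+3\}$, and $g_j=\Dia\top$ otherwise. Define
\[
[s_i]A=\Box(g_1\to\Box(g_2\to\dots\Box(g_\ell\to A)\dots)).
\]
For a word $u$, define $[u]A$ by nesting, with $[\varepsilon]A=A$. Each $[u]$ satisfies necessitation and $K_a$. As the guards are basic, $[u]$ preserves almost positive, constructive and Harrop formulas. Let $G_\Sys$ be $\CK$ with the constructive axioms
\begin{align}
&[u]p\to[u']p\qquad\text{for each rule }u\rw u'\text{ of }\Sys,\tag{A1}\\
&[\la]p\wedge[\lr]q\to[\lb](p\vee q),\tag{A2}\\
&\neg\Dia\top\wedge[\rho]\Box p\to p.\tag{A3}
\end{align}
By (A1), $u\rw^*u'$ implies that $[u]A\to[u']A$ is provable.

For $y\in\{0,1\}^*$, consider the Harrop set
\[
\Gamma_y=\{\neg\Dia\top,\ [\#y\la]\Box p,\ [\#y\lr]\Box q\}.
\]
The sequent $\Gamma_y\Rightarrow p\vee q$ has a short proof. Indeed, (A2) gives $[\#y\lb](\Box p\vee\Box q)$. Then $|y|+1$ uses of (A1) give $[\rho](\Box p\vee\Box q)$. This implies $[\rho]\Box(p\vee q)$, and (A3) gives $p\vee q$.

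We define a frame $K_\Sys$. Begin with the $\lb$-free words $w$ and the triples $(w,s,j)$, where $w$ is $\lb$-free, $s\in\Sigma$ and $1\le j<\ell$. The edges are
\begin{gather*}
w\to(w,s,1)\to(w,s,2)\to\dots\to(w,s,\ell-1),\\
(w,s,\ell-1)\to v\quad\text{if }ws\rw^*v,\qquad\qquad\rho\to\varepsilon .
\end{gather*}
The root is $\varepsilon$, and its only predecessor is $\rho$. \emph{Keep only the nodes from which the root is reachable.} Every remaining node has a successor. Call $(w,s,j)$ \emph{marked} if the $j$-th guard of $s$ is $\Dia\bot$. Put $N(\varepsilon)=\varnothing$, put $N(x)=\{\varnothing\}$ for marked $x$, and put $N(x)=\{R(x)\}$ for the other nodes. Then $\Dia\top$ holds exactly off the root, and $\Dia\bot$ holds exactly at the marked nodes.

\begin{lem}\label{wordframe}
If $\Sys$ is total, then $G_\Sys$ is valid in $K_\Sys$. Moreover, $\Gamma_y\Rightarrow p$ is valid in $K_\Sys$ only if $\#y\la\rw^*\rho$, and $\Gamma_y\Rightarrow q$ is valid in $K_\Sys$ only if $\#y\lr\rw^*\rho$.
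\end{lem}
\begin{proof}
Consider a walk $x\to x_1\to\dots\to x_\ell$ in which each $x_j$ satisfies the $j$-th guard of $s_i$. The nodes $x_1$ and $x_2$ are marked. Consecutive marked nodes occur only at positions $1$ and $2$ of a code, so $x$ is a word and $x_1=(x,s,1)$ for some letter $s$. Since $x_{i+3}$ is marked, $s=s_i$. Thus $x_\ell$ is a word with $xs_i\rw^*x_\ell$. Conversely, every node that is such a word is reached by a walk of this kind.

Let $u$ be a nonempty word in which $\lb$ occurs at most as the last letter. It follows that $[u]A$ holds at every triple, and that at a word $w$,
\begin{equation}\label{truth}
w\vDash[u]A\iff v\vDash A\text{ for all words }v\text{ of }K_\Sys\text{ with }wu\rw^*v.
\end{equation}
For the forward direction, pass through the words $wu'$, where $u'$ ranges over the proper prefixes of $u$. They are $\lb$-free, and they are kept because they reach $v$. For the backward direction, compose the rewritings along the walk.

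Axiom (A1) follows from \eqref{truth}. Axiom (A3) is vacuous off the root, and it holds at the root because of the edge $\rho\to\varepsilon$.

For (A2), suppose $w\lb\rw^*v$ with $w$ and $v$ both $\lb$-free. In this rewriting, $\lb$ remains the last letter, deleting bits to its left, until $\#\lb\rw\rho$ is applied. Omit these deletions. We obtain $w\rw^*w'\#y$ and $w'\rho\rw^*v$ for some $w'$ and $y\in\{0,1\}^*$. By totality, $w\la\rw^*v$ or $w\lr\rw^*v$. So (A2) follows from \eqref{truth}.

Finally, make $p$ true exactly at the successors of the words $v$ with $\#y\la\rw^*v$, and make $q$ true everywhere. Then $\Gamma_y$ holds at the root. The atom $p$ holds there only if $\#y\la\rw^*\rho$. The argument for $q$ is symmetric.
\end{proof}

\begin{lem}\label{wordVH}
If $\Sys$ is total, then $G_\Sys$ has the Visser-Harrop property.
\end{lem}
\begin{proof}
Given a provable Visser-Harrop sequent, let $F$ be the theory generated by its antecedent $\Delta$. We may assume that $F$ is consistent. We use Lemma \ref{slash} with $r=\infty$ and $\Phi$ the set of all formulas.

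Suppose first that $\neg\Dia\top\notin F$. Label the irreflexive node by $F$. The instances of (A1) and (A2) are slashed because their conclusions are boxed. Those of (A3) are slashed because their antecedents are not. So $F$ contains a target.

Suppose now that $\neg\Dia\top\in F$. Label $K_\Sys$ by the theories
\begin{align*}
X_w&=\{A:[w]A\in F\},\\
X_{(w,s,j)}&=\{A:[w]\Box(g_1\to\dots\Box(g_j\to A)\dots)\in F\},
\end{align*}
where $g_1,g_2,\dots$ are the guards of $s$. Then $X_\varepsilon=F$.

The family is closed under $(\Box)$. Along an edge into a triple, this is weakening by a guard. Along $(w,s,\ell-1)\to v$, it follows from weakening and (A1). Along $\rho\to\varepsilon$, it follows from (A3). An inconsistent theory contains $\Box\bot$, so inconsistency passes along edges. Every node reaches the root, so all the theories are consistent.

The only diamond subformulas of (A1)--(A3) are $\Dia\top$ and $\Dia\bot$. The theory of a node other than the root contains its last guard. So it contains $\Dia\top$, and it contains $\Dia\bot$ if the node is marked. The premises of $(\Dia)$ for $\bot$ hold only when $U=\varnothing$, that is, at marked nodes. Thus the closure condition of Lemma \ref{constr} is satisfied. By Lemmas \ref{wordframe}, \ref{constr} and \ref{slash}, $F$ contains a target.
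\end{proof}

We use the standard fact that a recursively enumerable language without the empty word is generated by a grammar whose productions have nonempty sides. To remove an erasing production $u\to\varepsilon$, replace it by $us\to s$ and $su\to s$ for all symbols $s$.

\begin{thm}\label{speedup}
For every decidable $S\subseteq\{0,1\}^*$ there is a strong constructive calculus $G$ with the Visser-Harrop property such that:
\begin{itemize}
\item[$(i)$] a $G$-proof $\pi_y$ of $\Gamma_y\Rightarrow p\vee q$ is computable from $y$ in polynomial time;
\item[$(ii)$] $G$ proves $\Gamma_y\Rightarrow p$ iff $y\in S$, and proves $\Gamma_y\Rightarrow q$ iff $y\notin S$.
\end{itemize}
For every computable function $f$, one can choose $S$ so that, for infinitely many $y$, neither disjunct has a proof from $\Gamma_y$ of size at most $f(|\pi_y|)$.
\end{thm}
\begin{proof}
Take a grammar as above, with start symbol $\rho$ and not using $\lb$, for
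\[
\{\#y\la:y\in S\}\cup\{\#y\lr:y\notin S\}.
\]
Reverse its productions and add the three rules for $\lb$. The resulting system $\Sys$ is total. Put $G=G_\Sys$. Lemma \ref{wordVH} gives the Visser-Harrop property, and $(i)$ was shown above. In $(ii)$, provability follows from (A1) and (A3), and unprovability from Lemma \ref{wordframe}.

For the last statement, we may assume that $f$ is increasing and time-constructible, with $f(n)\ge n$. By the time hierarchy theorem, choose a decidable $S$ that is not decidable in time $2^{f(2^n)^2}$. For almost all $y$ we have $|\pi_y|\le2^{|y|}$. If the bound $f(|\pi_y|)$ held for almost all $y$, then a search through all proofs of size at most $f(2^{|y|})$ would decide $S$ within that time, by $(ii)$.
\end{proof}

\begin{thm}\label{undec}
Given a finite set $\C$ of constructive formulas, it is undecidable whether $\CK+\C$ has the feasible Visser-Harrop property. The same holds for the Visser-Harrop property.
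\end{thm}
\begin{proof}
Reverse a grammar for an undecidable recursively enumerable language, written in fresh letters and with start symbol $\rho'$. Take two further letters $\lhd$ and $\rhd$. Let $\Sys$ consist of the reversed productions, the rule ${\lhd}\rho'{\rhd}\rw\rho$, and the three rules for $\lb$. For a terminal word $u$ of the grammar, let
\[
G_u=G_\Sys+\bigl(\neg\Dia\top\to[{\lhd}u{\rhd}]\bot\bigr).
\]
The new axiom is constructive.

Suppose $u\rw^*\rho'$. Then $G_u$ proves $\neg\Dia\top\to[\rho]\bot$, and hence $\neg\neg\Dia\top$ by (A3). Conversely, $\neg\neg\Dia\top$ implies both (A3) and the new axiom. So $G_u$ is axiomatized by (A1), (A2) and $\neg\Dia\top\to\bot$. Finite axiomatizations of the same logic simulate each other in polynomial time. By Theorem \ref{modal}$(i)$, $G_u$ has the feasible Visser-Harrop property.

Suppose that $u\rw^*\rho'$ fails. Add the rules $0\lr\rw\lr$, $1\lr\rw\lr$ and $\#\lr\rw\rho$ to obtain a total system $\Sys'$. No word beginning with ${\lhd}u{\rhd}$ rewrites to $\rho$ in $\Sys'$, since the initial block between the markers can never be removed. So no word obtained by rewriting ${\lhd}u{\rhd}$ is a node of $K_{\Sys'}$. By \eqref{truth} and Lemma \ref{wordframe}, this frame validates $G_u$. No rule applies to $\#\la$, so the frame refutes $\Gamma_\varepsilon\Rightarrow p$.

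Exchanging $\la$ and $\lr$ shows that $\Gamma_\varepsilon\Rightarrow q$ is also unprovable. Since $\Gamma_\varepsilon\Rightarrow p\vee q$ is provable, $G_u$ lacks the Visser-Harrop property. Thus each of the two properties holds for $G_u$ exactly when $u$ belongs to the undecidable language.
\end{proof}

\section{Conclusion and Future Work}
The conditions of $T$-freeness and $T$-fullness are the one-node cases of validity in a supported frame. Allowing frames of polynomial growth brings the serial logics within reach. It yields an exact criterion for $\bot$-free constructive axioms over $\mathbf{IKD4}$ and, assuming $\mathrm P\ne\mathrm{PSPACE}$, a complete classification of the single Scott-Lemmon pairs over $\IK$. In general, constructive rules and the Visser-Harrop property together do not imply feasibility, and no decidable condition can characterize it.

Two questions remain open. We do not know whether Theorem \ref{exact} has an analogue for axioms containing $\bot$. Such an analogue would need a different condition $(iii)$, or a different proof, since our substitution argument does not handle $\bot$. We also do not know whether the dichotomy between feasibility and PSPACE-hardness extends to arbitrary finite sets of Scott-Lemmon pairs, all of which have the Visser-Harrop property by Theorem \ref{SL}.

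\end{document}
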